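\documentclass[onecolumn,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Quantum-gravity-induced scalar self-interactions to all orders:\\
a global fixed point and its weak-gravity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metric fluctuations induce an infinite tower of derivative self-interactions for a scalar field. We collect the powers of the kinetic term $X$ in a function $K(X)$ and analyse its fixed-point equation without expanding in $X$ or in the Newton coupling $g$. We keep all metric modes in Landau--DeWitt gauge, and use a sharp cutoff and a parameterisation in which the volume element is linear in the fluctuation. For this equation we prove that a globally regular fixed point exists if and only if $g\le g_c$, where $4\pi/3<g_c<4\pi$. The fixed point is unique, analytic and non-polynomial, and all its critical exponents in the matter sector are real and negative. The bound on $g$ is therefore caused neither by a fixed-point collision nor by a new relevant direction. It marks the point where the action reaches the limit of convexity in $\partial_\mu\phi$. For general regulators we also prove that the free theory is the only global fixed point without gravity, provided the anomalous dimension does not exceed two.
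\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of gravity has to accommodate matter, and matter cannot be shielded from metric fluctuations. In the asymptotic-safety scenario \cite{Weinberg,Reuter}, reviewed in \cite{Review}, gravity remains interacting at arbitrarily high momenta. The matter sector must then possess a fixed point of the Renormalisation Group (RG) at a finite value of the dimensionless Newton coupling $g$.

Eichhorn showed that this fixed point cannot be free for a scalar field \cite{Eichhorn}. Graviton loops generate quartic derivative interactions and shift the Gaussian fixed point to an interacting one. In her truncation the shifted fixed point annihilates with a second one at a critical value of $g$, a phenomenon later named the weak-gravity bound \cite{EichhornHeld}. It is now understood that the induced terms respect the shift symmetry of the kinetic term, so that no potential is generated \cite{EichhornHeld,BES,LPSW}. The quartic truncation has since been extended to several scalars \cite{BES}, to non-minimal couplings \cite{LPSW} and to the essential scheme \cite{KnorrEss}.

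The quartic term is only the first in a tower $K(X)$, with $X\propto(\partial\phi)^2$. Without gravity, Ref.~\cite{Saltas} argued against an interacting fixed point for $K$, using a different projection from the one below, while Ref.~\cite{LLPS} reported a candidate in polynomial truncations. The work closest to ours is that of de Brito, Knorr and Schiffer \cite{BKS}. From expansions up to order $X^{72}$ they found indications that only the Gaussian fixed point is viable without gravity, which suggests that the collision is an artefact. With gravity they used expansions in $X$ and in $g$. They met a pole of off-shell origin, and proposed a new weak-gravity bound at which an additional direction becomes relevant. More recent work resolves momentum dependence at low order in the field \cite{KnorrAmp,BBGS}, and meets the same question about collisions for fermions \cite{EGR}.

Expansions cannot decide whether the shifted Gaussian fixed point exists as a function on all of field space, whether it is unique, or how it ends. To our knowledge these questions have not been answered for any $g>0$ in any scheme. Here we answer them for all $g>0$ in one scheme. We also prove, for globally regular solutions, the statement about the pure scalar system suggested in \cite{BKS}.

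The idea of the proof is as follows. A constant gradient of $\phi$ gives masses to the metric modes. In terms of these masses, the fixed-point equation becomes a flow in a plane, with the anomalous dimension as a parameter. Because the conformal mode has a negative kinetic term, the coefficient of the highest derivative changes sign at a finite gradient. A regular solution can pass this point only through a saddle, as a transonic flow passes its sonic point \cite{Bondi}, and this fixes the anomalous dimension. Selecting fixed points by global regularity and shooting is standard for potentials \cite{Global}, and singular points play a similar role in $f(R)$ gravity \cite{fR}. We take these ideas from that literature.

\section{Set-up of the calculation}

We use the Euclidean truncation of \cite{BKS},
\begin{equation}
\Gamma_k=\frac{1}{16\pi G}\int d^4x\sqrt{g}\,(2\Lambda-R)+\Gamma_{\rm gf}
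+k^4\int d^4x\sqrt g\,K(X),\qquad
X=\frac{Z_\phi}{2k^4}\,g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi ,
\end{equation}
with $K(0)=0$ and $K'(0)=1$. The anomalous dimension $\eta=-k\partial_k\ln Z_\phi$ is an unknown of the problem. As is usual for the weak-gravity bound, $g=Gk^2$ and $\lambda=\Lambda/k^2$ are external parameters.

The background is flat, with constant $\partial_\mu\phi$. We split the metric fluctuation into a traceless part $H_{\mu\nu}$ and a trace $h$, and impose the Landau--DeWitt gauge $\partial^\nu H_{\mu\nu}=0$ of \cite{Eichhorn}. The five transverse traceless modes and the trace propagate, and the ghosts do not couple to $\phi$. For the metric we take the parameterisation introduced by Falls \cite{Falls},
\begin{equation}
g_{\mu\nu}=\left(1+\tfrac12h\right)^{1/2}\left(e^{H}\right)_{\mu\nu}.
\label{param}
\end{equation}
Since $\sqrt g=1+h/2$, the Hessian does not depend on $\lambda$. Section~\ref{sec:linear} explains why the linear split cannot be used for a global analysis.

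Let $\vartheta$ be the angle between the loop momentum $p$ and $\partial_\mu\phi$, and define
\begin{equation}
z=\frac{p^2}{k^2},\qquad S=\sin^2\vartheta,\qquad
t=\frac{64\pi}{3}\,g\,XK',\qquad
\rho=-\frac{XK''}{K'},\qquad \sigma=\frac{\rho}{1-\rho}.
\end{equation}
Here $t$ measures the induced squared graviton mass; it never denotes RG time. Brackets denote the average over the three-sphere, with $\av S=3/4$, $\av{S^2}=5/8$ and $\av{1/S}=2$. Appendix~\ref{app:vertices} shows that the Hessian of all seven modes has the determinant
\begin{equation}
\det\Gamma_k^{(2)}\propto-z^7K'\left(1+\frac{3tS}{4z}\right)^2E(t/z,\rho,S),
\label{det}
\end{equation}
where
\begin{equation}
E(t,\rho,S)=(1+\rho)\,\alpha-\rho\, Q,\qquad
Q=3-2S+tS(3-S),\qquad \alpha=1+tS+\tfrac14tQ .
\label{E}
\end{equation}

The Hessian is diagonal in momentum. The sharp-cutoff limit of the Wetterich equation \cite{Wetterich} is then the Wegner--Houghton equation \cite{WH}, whose right-hand side per unit volume is $-k^4\langle\ln|\det\Gamma_k^{(2)}|\rangle/16\pi^2$ at $z=1$. Anomalous dimensions inside the regulator give only $X$-independent terms in this limit. Hence
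\begin{align}
k\partial_kK&=-4K+(4+\eta)XK'-\frac{1}{16\pi^2}\left[\ln K'+U(t,\rho)\right],
\label{flow}\\
U(t,\rho)&=\av{2\ln\left(1+\tfrac34tS\right)+\ln E(t,\rho,S)} .
\end{align}
For $t\ge0$, the function $U$ is analytic wherever $E>0$ for all $S\in[0,1]$.

A \emph{global fixed point} of \eqref{flow} is a stationary solution $K\in C^3[0,\infty)$, with real $\eta$, whose Hessian is invertible for all $X\ge0$ and all $p^2\ge k^2$. In other words, no mode that has been integrated out has a singular propagator.

By continuity in $X$, invertibility means that $K'E(t/z,\rho,S)>0$. This product vanishes at $S=1$ if $K'=0$. At $S=0$ it tends to $K'(1-2\rho)$ as $z\to\infty$. Every global fixed point therefore satisfies
\begin{equation}
K'>0,\qquad \rho\le\tfrac12 ,
\label{convex}
\end{equation}
so that $K$ is convex as a function of $\partial_\mu\phi$. Conversely, the Hessian is invertible if $K'>0$ and $0\le\rho<1/2$, see Appendix~\ref{app:U}, part (b).

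By \eqref{convex}, $d\ln t/d\ln X=1-\rho\ge1/2$. For $g>0$, $t$ thus increases from $0$ to $\infty$, and we can regard $\xi=\ln X$ as a function of $t$. Set
\begin{equation}
\ell=\frac{3\pi}{g},\qquad \epsilon=\frac{\eta\ell}{4}.
\end{equation}
With subscripts denoting derivatives, we have $16\pi^2K_\xi=\ell t/4$, $\sigma=t\xi_t-1$ and $(\ln K')_t=-\sigma/t$. Differentiating \eqref{flow} once then gives
\begin{equation}
k\partial_k\xi\big|_t=\frac4\ell\left[\frac{dU}{dt}+\left(\ell-\frac1t\right)\sigma-\epsilon\right],
\label{xiflow}
\end{equation}
where $dU/dt$ is the total derivative. With $a=-U_\rho$ and $A=tU_t$, the fixed-point equation becomes
\begin{equation}
t\,a(t,\rho)\,\frac{d\rho}{dt}=F(t,\rho)\equiv A(t,\rho)+(\ell t-1)\sigma-\epsilon t,
\qquad \rho(0)=0 .
\label{ode}
\end{equation}
From a solution of \eqref{ode} one recovers $K$ through
\begin{equation}
\ln K'=-\int_0^t\frac{\sigma(t')}{t'}\,dt',\qquad X=\frac{3t}{64\pi gK'} .
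\label{recover}
\end{equation}
The undifferentiated equation holds at $X=0$, and hence everywhere.

We call $\{t>0,\ 0\le\rho\le1/2\}$ the strip. The following properties of $U$ are proved in Appendix~\ref{app:U}.

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(a)] Wherever $U$ is defined, $a_\rho>0$. Moreover, $a>0$ for $t\le3/2$, $a<0$ for $t\ge8/3$, and $a_t<0$ for $t\ge3/2$. The zeros of $a$ in the strip thus form a curve $\mathcal C$, on which $3/2<t<8/3$ and $t$ increases strictly with $\rho$.
\item[(b)] In the strip, $0<A<4$ and $A_t>0$.
\item[(c)] One has $a(0,0)=1/2$, $U_t(0,0)=9/4$, $U_{tt}(t,0)<0$ and $U_t(8/3,0)>3/4$. In the strip, $A>1$ for $t\ge3/2$.
\item[(d)] On $\mathcal C$, $t^2a_t^2>A\,a_\rho$.
\item[(e)] $U(3/2,1/2)-U(1/2,0)>\ln3$.
\end{enumerate}
\end{lemma}

\section{Results}

\subsection{Scalar sector without gravity}

At $g=0$ we can treat a general regulator. Let $R(z)\ge0$ be a non-increasing cutoff function, and let $W=(2-\eta)R-2zR'$ be integrable and not zero almost everywhere. The fixed-point equation, Eq.~(21) of \cite{BKS}, is
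\begin{equation}
4K-(4+\eta)XK'=\frac{1}{32\pi^2}\int_0^\infty dz\,z\,W(z)
\av{\frac{1}{R+zD}-\frac{1}{R+z}},\qquad D=K'+2XK''\cos^2\vartheta .
\label{pure}
\end{equation}
We require $D>0$ for all $X$ and $\vartheta$. For the Litim cutoff this is exactly the absence of poles. We also take $\eta\le2$, which ensures $W\ge0$.

\begin{theorem}\label{thm:pure}
Under these conditions, the only solution $K\in C^3[0,\infty)$ of \eqref{pure} with $K(0)=0$ and $K'(0)=1$ is $K=X$, $\eta=0$.
\end{theorem}

\begin{proof}
Put $u=K'>0$. Differentiating \eqref{pure} gives
\begin{equation}
c_2Xu''+\left[c_1-(4+\eta)X\right]u'=\eta u,\qquad
(c_1,c_2)=\frac1{32\pi^2}\int_0^\infty dz\,z^2W
\av{\frac{(1+2\cos^2\vartheta,\;2\cos^2\vartheta)}{(R+zD)^2}} .
\end{equation}
Along the solution, $c_1$ and $c_2$ are positive continuous functions of $X$. The integrating factor $P=\exp\int_1^X[c_1-(4+\eta)X']/(c_2X')\,dX'$ therefore vanishes as $X\to0$. Since $(Pu')'=\eta uP/(c_2X)$, the derivative $u'$ has the sign of $\eta$ for all $X>0$. If $\eta=0$, then $u\equiv1$.

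If $\eta>0$, then $u$ increases and $K\le Xu$. The left-hand side of \eqref{pure} is at most $-\eta Xu\to-\infty$. The right-hand side is at least $-\int W dz/32\pi^2$, a contradiction.

If $\eta<0$, then $K\ge Xu$. Also $D\ge uS$, because $u+2Xu'>0$. Multiplying \eqref{pure} by $u$ gives
\begin{equation}
|\eta|\,Xu^2\le\frac1{32\pi^2}\int_0^\infty dz\,W\av{\frac{zu}{R+zuS}} .
\end{equation}
The integrand is bounded by the integrable function $W/S$, so $u\to0$ as $X\to\infty$. Since $R>0$ almost everywhere on the set where $W>0$, dominated convergence then gives $Xu^2\to0$. This contradicts $(Xu^2)'=u(u+2Xu')>0$.
\end{proof}

Thus none of the interacting pure-scalar fixed points seen in polynomial truncations of $K$ corresponds to a global solution with $\eta\le 2$.

\subsection{Absence of global fixed points for the linear split}\label{sec:linear}

The off-shell pole met in the expansions of \cite{BKS} cannot be avoided by any choice of $K$.

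\begin{proposition}
Take $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$, Landau--DeWitt gauge, $g>0$, and an $X$-independent regulator that vanishes as $z\to\infty$. Then no $K\in C^2[0,\infty)$ with $K'(0)=1$ has a regularised Hessian that is invertible for all $X\ge0$ and $z\ge1$.
\end{proposition}

\begin{proof}
The entries mixing the scalar with the metric are $O(\sqrt z)$. At large $z$ the determinant is therefore proportional to $z^7D+O(z^6)$. If it never vanishes, it keeps the sign it has at $X=0$, so $K'+2XK''\ge0$. Then $\sqrt XK'$ is non-decreasing, and $K\to\infty$.

The two polarisations transverse to both $p$ and $\partial_\mu\phi$ couple to matter only through $\sqrt g\supset-\frac14h_{\mu\nu}h^{\mu\nu}$. Their inverse propagator is proportional to $z+R(z)-2\lambda-16\pi gK$. It has a zero at some $z\ge1$ once $K$ is large enough.
\end{proof}

This is why we use \eqref{param}, in which the mass term proportional to $K$ is absent.

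\subsection{Fixed-point analysis with gravity: the global shifted Gaussian fixed point}

\begin{theorem}\label{thm:main}
There is a number $g_c$, with $4\pi/3<g_c<4\pi$, such that Eq.~\eqref{flow} has exactly one global fixed point for $0<g\le g_c$ and none for $g>g_c$. This fixed point has the following properties.
\begin{enumerate}
\item[(i)] The anomalous dimension is continuous and strictly increasing in $g$, and
\begin{equation}
\frac g\pi<\eta<\frac{3g}{\pi},\qquad \eta(g_c)=4 .
\label{etabounds}
\end{equation}
\item[(ii)] $K$ is real analytic on $[0,\infty)$, with $K''<0$. For $X>0$ one has $0<\rho<\eta/(4+\eta)$.
\item[(iii)] As $X\to\infty$, $K\sim c\,X^{4/(4+\eta)}$ with $c>0$. In particular, infinitely many Taylor coefficients of $K$ at $X=0$ are non-zero.
\item[(iv)] As $g\to0$, $K\to X$ uniformly on compact sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Away from $a=0$, solutions of \eqref{ode} are orbits of the analytic vector field
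\begin{equation}
\dot t=t\,a(t,\rho),\qquad \dot\rho=F(t,\rho),
\label{field}
\end{equation}
where the dot refers to an auxiliary parameter.

\emph{Step 1: a global fixed point has $\eta\le4$.}
By \eqref{convex}, $\sigma\le1$. Equation~\eqref{xiflow} then gives $dU/dt\ge\epsilon-\ell$ for $t\ge1/\ell$. If $\eta>4$, then $U$ grows at least linearly in $t$. But for $t\ge8/3$, Lemma~\ref{lem}(a) gives $U(t,\rho)\le U(t,1/2)=O(\ln t)$. From now on we take $\eta\le4$, that is, $\epsilon\le\ell$.

\emph{Step 2: the origin.}
The origin is a saddle of \eqref{field}, with eigenvalues $1/2$ and $-1$ and stable manifold $t=0$. Exactly one orbit $\gamma$ leaves it into $t>0$, and every solution of \eqref{ode} starts along $\gamma$. By the invariant-manifold theorem, $\gamma$ is analytic and depends continuously on $(\ell,\eta)$. Inserting a power series gives
\begin{equation}
\rho=\tfrac23\left(\tfrac94-\epsilon\right)t+O(t^2).
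\label{slope}
\end{equation}
For $\epsilon=9/4$ the leading term is $\frac12U_{tt}(0,0)\,t^2<0$. Thus $\gamma$ starts with $\rho>0$ if $\epsilon<9/4$, and with $\rho<0$ otherwise.

\emph{Step 3: three horizontal lines.}
We have
\begin{equation}
F\big|_{\rho=0}=t\left[U_t(t,0)-\epsilon\right],\qquad
F\big|_{\rho=1/2}=A-1+(\ell-\epsilon)t,\qquad
F\big|_{\sigma=\eta/4}=A-\frac\eta4 ,
\label{lines}
\end{equation}
where the third line is used only for $\eta>0$. By Lemma~\ref{lem}(b,c), $F/t$ has negative $t$-derivative on the first line, and $F_t>0$ on the other two. At a point with $a>0$ and $F=0$, an orbit has $d^2\rho/dt^2=F_t/(ta)$. It therefore cannot be tangent to the first line from above, or to the other two from below.

Consequently, as long as $a>0$, the orbit $\gamma$ can reach $\rho=0$ from above only with $F<0$, and it then stays below. For $\epsilon\ge9/4$ it stays below from the start. It can reach either of the other lines from below only with $F>0$, and it then stays above.

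\emph{Step 4: strong gravity, $\ell\le2/3$.}
Here $\epsilon\le2/3<U_t(8/3,0)$, so $\gamma$ cannot reach $\rho=0$ for $t\le3/2$. Suppose that it also stays below $\rho=1/2$ on this interval. Since $\ell t\le1$,
\begin{equation}
t\,\frac{dU}{dt}=\epsilon t+(1-\ell t)\sigma\le1 .
\end{equation}
So $U$ increases by at most $\ln3$ between $t=1/2$ and $t=3/2$. As $U$ decreases with $\rho$ there, this contradicts Lemma~\ref{lem}(e). Hence $\gamma$ crosses $\rho=1/2$, and there is no global fixed point. From now on we take $\ell\ge2/3$.

\emph{Step 5: equilibria on $\mathcal C$.}
For $t\ge3/2$,
\begin{equation}
F_\rho=-t\,a_t+\frac{\ell t-1}{(1-\rho)^2}\ \ge\ t|a_t|>0 .
\label{Frho}
\end{equation}
At a zero of $F$ on $\mathcal C$ we have $tF_t=tA_t-A+\sigma>-A$. By Lemma~\ref{lem}(d), the Jacobian determinant of \eqref{field} there is
\begin{equation}
J=t\,(a_tF_\rho-a_\rho F_t)<-t^2a_t^2+A\,a_\rho<0 .
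\end{equation}
Every equilibrium on $\mathcal C$ is thus a saddle. Along $\mathcal C$, $dF/d\rho=J/(ta_t)>0$ at each zero of $F$. So there is at most one equilibrium $P_*=(t_*,\rho_*)$ on $\mathcal C$, with $F<0$ below it and $F>0$ above it.

Since $a_\rho\neq0$, neither eigenvector at $P_*$ is vertical. The first row of the Jacobian shows that each eigenvalue equals $t\,da/dt$ along its eigenvector. The stable manifold is therefore an analytic graph over $t$, along which $a$ has a simple zero and passes from positive to negative values.

\emph{Step 6: shooting.}
Let $\Omega=\{t>0,\ 0<\rho<1/2,\ a>0\}$. The orbit $\gamma$ cannot leave $\Omega$ at a point with $F=0$. On the horizontal boundaries this follows from Step~3, and on $\mathcal C$ such a point is an equilibrium. Each pair $(\ell,\eta)$ therefore belongs to exactly one of three classes:
\begin{itemize}
\item \emph{overshoot}: $\gamma$ leaves $\Omega$ at a point with $F>0$;
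\item \emph{undershoot}: $\gamma$ leaves $\Omega$ at a point with $F<0$, or $\epsilon\ge9/4$;
\item \emph{trapped}: $\gamma$ stays in $\Omega$.
\end{itemize}
On $\mathcal C$ we have $\dot a=a_\rho F$. So an exit with $F>0$ is a transversal crossing of $\rho=1/2$, and an exit with $F<0$ is a transversal crossing of $\rho=0$ or of $\mathcal C$. Such crossings persist under small changes of the parameters. For $\epsilon\ge9/4$, the inequality $\rho<0$ at a fixed small $t$ also persists. Overshoots and undershoots thus form disjoint, relatively open sets.

A global fixed point must be trapped. It cannot overshoot, by \eqref{convex}. It meets $a=0$ for the first time at some $t_*>3/2$, where \eqref{ode} forces $F=0$. If it had passed below $\rho=0$ earlier, Step~3 and \eqref{Frho} would give $F(t_*,\rho(t_*))\le F(t_*,0)<0$. So it cannot undershoot either.

\emph{Step 7: each trapped pair gives exactly one global fixed point.}
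On a trapped orbit $t$ is increasing and bounded. Its limit set has constant $t$ and hence $a=0$, so it is a single equilibrium $P_*\in\mathcal C$. If $\rho_*=0$, then \eqref{lines} and \eqref{Frho} would give $F>0$ on $\gamma$ near $P_*$, and $\rho$ could not decrease to zero. Hence $\rho_*>0$, and $F(t_*,0)<0$ by \eqref{Frho}. With Lemma~\ref{lem}(c) and Step~2 this yields
\begin{equation}
\tfrac34<\epsilon<\tfrac94 ,
\label{epsbounds}
\end{equation}
which is the inequality in \eqref{etabounds}. Next, the condition $F(P_*)=0$ reads
\begin{equation}
(\ell t_*-1)\left(\sigma_*-\frac\eta4\right)=\frac\eta4-A(P_*)<0 .
\end{equation}
So $\sigma_*<\eta/4$. By Step~3, $\sigma<\eta/4$ on all of $\gamma$.

We continue $\gamma$ through $P_*$ along the stable manifold. Any $C^1$ continuation has $a<0$ just beyond $t_*$. It is then an orbit of \eqref{field} that approaches $P_*$, so it coincides with this one.

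The continuation enters $\Omega'=\{t>t_*,\ a<0,\ 0<\sigma<\eta/4\}$. There we reverse the field \eqref{field}, so that $t$ increases. The reversed field points into $\Omega'$ on each boundary that the orbit could reach:
\begin{itemize}
\item on $\rho=0$, because $F(t,0)<0$ for $t\ge t_*$;
\item on $\sigma=\eta/4$, because $F=A-\eta/4>0$;
\item on $\mathcal C$, because $F>0$ for $t>t_*$, so that $\dot a=-a_\rho F<0$.
\end{itemize}
There is no equilibrium with $t>t_*$. The solution therefore extends analytically to all $t$, with $0<\sigma<\eta/4\le1$. Equation~\eqref{recover} turns it into a global fixed point. Property (ii) follows, with $K''(0)<0$ by \eqref{slope}.

\emph{Step 8: comparison.}
We claim that there are no two distinct trapped pairs with $\ell_2\ge\ell_1$ and $\eta_2\ge\eta_1$. Suppose there were. On $\gamma_1$, including its endpoint $P_{*1}$, we have $\sigma<\eta_1/4$, and so
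\begin{equation}
F_2-F_1=t\left[(\ell_2-\ell_1)\left(\sigma-\frac{\eta_1}4\right)-\frac{\ell_2}{4}(\eta_2-\eta_1)\right]<0 .
\label{compare}
\end{equation}
In particular $F_2(P_{*1})<0$, so $t_{*2}>t_{*1}$ by Step~5. Since $\epsilon_2>\epsilon_1$, the orbit $\gamma_2$ starts below $\gamma_1$. By \eqref{compare} it cannot meet $\gamma_1$ for $t<t_{*1}$. At $t=t_{*1}$ it thus has $\rho\le\rho_{*1}$, and hence $a\le0$. This contradicts $t_{*2}>t_{*1}$.

\emph{Step 9: existence and the threshold.}
Fix $\eta\in(0,4]$. The value $\ell=2/3$ overshoots by Step~4, and all $\ell\ge9/\eta$ undershoot. By connectedness some intermediate value is trapped, and it is unique by Step~8. For $\eta=4$ call this value $\ell_c$, and set $g_c=3\pi/\ell_c$. Equation~\eqref{epsbounds} gives $4\pi/3<g_c<4\pi$.

For $\ell<\ell_c$, Step~8 excludes a trapped pair. For $\ell>\ell_c$, the pair $(\ell,4)$ undershoots, because the half-line of such pairs is connected, contains undershoots and contains no trapped pair. The pair $(\ell,0)$ overshoots, because $F>0$ on both $\rho=0$ and $\mathcal C$. Hence some $\eta\in(0,4)$ is trapped, and it is unique by Step~8. The same step shows that $\eta$ increases strictly with $g$. Its range is the whole interval $(0,4]$, so it is continuous. This proves existence, uniqueness and (i).

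\emph{Step 10: the two limits.}
Let $\delta=\eta/4-\sigma>0$, so that $F=A-\sigma-\ell t\delta$. For $t>t_*$ we have $A<4$ and, by \eqref{Z}, $-1<a<0$. Equation~\eqref{ode} then gives $d\delta/dt\le-\ell\delta/2$ whenever $\delta\ge8/(\ell t)$. For $C\ge8/\ell$ and $t>\max(t_*,2/\ell)$, the solution therefore cannot cross the curve $\delta=C/t$ upwards. Thus $\delta=O(1/t)$, and \eqref{recover} gives $K'\sim{\rm const}\cdot t^{-\eta/4}$ and $X\sim{\rm const}\cdot t^{1+\eta/4}$. This is the power law in (iii). An analytic function with this growth cannot have a terminating Taylor series.

For small $g$ we have $0\le\rho\le1/4$. Hence $A\le C't$ on $t\le3/2$, with $C'$ independent of $g$. Since $F<A-\sigma$, $\rho$ decreases wherever $\sigma>C't$, and so $\sigma\le C't$ on this interval. On a bounded range of $X$ we have $t\le64\pi gX/3\to0$. Equation~\eqref{recover} then gives (iv).
\end{proof}

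Equation~\eqref{slope} also fixes the induced quartic coupling in terms of the anomalous dimension,
\begin{equation}
K''(0)=-\frac{32\pi^2}{3}\left(\frac{3g}{\pi}-\eta\right)<0 .
\end{equation}
The non-vanishing of this coupling, found in \cite{Eichhorn}, thus survives the feedback of the entire tower. As a check of normalisations, the equality reduces at $g=0$ to the sharp-cutoff limit of Eq.~(29) of \cite{BKS}.

\subsection{Critical exponents}

At fixed $g$, we perturb $K$ by $f(X)\,k^{-\theta}$ and $\eta$ by $\delta\eta\,k^{-\theta}$, and linearise \eqref{flow}. The function $f$ may be complex. It is smooth on $[0,\infty)$ and satisfies $f(0)=f'(0)=0$. We impose no condition at large $X$.

\begin{theorem}\label{thm:stab}
For every $0<g\le g_c$, each non-zero eigenperturbation of the global fixed point has real $\theta<0$.
\end{theorem}

\begin{proof}
Let $\psi=-(64\pi^2/\ell)\,df/dt$ be the corresponding variation of $\xi$ at fixed $t$. It satisfies $\psi(0)=0$, and $\delta\sigma=t\psi_t$. Linearising \eqref{xiflow} gives
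\begin{equation}
\theta\psi=\frac4\ell\left[(B\psi_t)_t+(1-\ell t)\psi_t\right]+\delta\eta,
\qquad B=t\,a\,(1-\rho)^2 .
\label{lin}
\end{equation}
The function $B$ is positive on $(0,t_*)$ and has simple zeros at both ends. On this interval define the weight $\mu=\exp\int(1-\ell t)B^{-1}dt$. It vanishes like $t^2$ at the origin. At the other end it vanishes like $(t_*-t)^{\nu}$, where $\nu=(\ell t_*-1)/|B_t(t_*)|>0$.

The square bracket in \eqref{lin} equals $(\mu B\psi_t)_t/\mu$. Integrating \eqref{lin} against $\mu$ shows that $\delta\eta=\theta\bar\psi$, where $\bar\psi$ is the $\mu$-average of $\psi$. Hence $\hat\psi=\psi-\bar\psi$ solves \eqref{lin} without the last term. Integration by parts gives
\begin{equation}
\theta\int_0^{t_*}\mu\,|\hat\psi|^2\,dt=-\frac4\ell\int_0^{t_*}\mu B\,|\hat\psi_t|^2\,dt .
\end{equation}
If $\hat\psi\not\equiv0$ on $[0,t_*]$, it is not constant there, since its average vanishes. Then $\theta$ is real and negative.

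Suppose instead that $\hat\psi\equiv0$ on $[0,t_*]$. The point $t_*$ is a regular singular point of the homogeneous equation, with exponents $0$ and $-\nu$. A bounded solution that vanishes at $t_*$ therefore vanishes for all $t>t_*$ as well. Then $\psi$ is constant, so $\psi=0$ and $f=0$.
\end{proof}

The induced tower thus adds no free parameter anywhere in the range where the fixed point exists.

\subsection{Comparison with the quartic truncation}

The fixed-point collision of \cite{Eichhorn} reappears if we truncate our own equation. Up to cubic terms,
\begin{equation}
U=\tfrac94t-\tfrac12\rho-\tfrac{75}{128}t^2-\tfrac14\rho^2 .
\end{equation}
Insert $K=X-8\pi^2b\,X^2$ in \eqref{flow} and keep the orders $X$ and $X^2$. The fixed-point conditions are
\begin{equation}
\eta=\frac{3g}\pi-\frac32b,\qquad \frac{11}{4}b^2-2b+\frac{25g^2}{24\pi^2}=0 .
\end{equation}
They have two solutions, which annihilate at $g=\pi\sqrt{96/275}\approx1.86$. By Theorem~\ref{thm:main}, the full equation has a single global solution, which persists to $g_c>4.18$. Since gauge, parameterisation and cutoff are the same in both calculations, the collision is an artefact of the expansion in $X$.

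The actual endpoint has a different origin. At large gradients, $K\sim|\partial\phi|^{8/(4+\eta)}$, and gravity drives $\eta$ upwards. At $g_c$ the growth has become linear in $|\partial\phi|$, the slowest that convexity allows. Beyond $g_c$, no solution has a regular propagator for all gradients and all $p^2\ge k^2$.

\section{Conclusions and outlook}

We have classified the global fixed points of a shift-symmetric scalar coupled to metric fluctuations, to all orders in the kinetic term and for every positive Newton coupling. The shifted Gaussian fixed point exists as an analytic function of $X$ and is the only global fixed point. It contains infinitely many interactions and has no relevant or marginal eigenperturbation in the matter sector. It ends at a finite coupling $g_c$, where $\eta=4$. This weak-gravity bound differs from the collision of \cite{Eichhorn,EichhornHeld,BES} and from the additional relevant direction of \cite{BKS}. Neither of those occurs for the global solution of our equation.

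These are theorems about a truncated flow equation. Higher derivatives of $\phi$, non-minimal couplings and higher-curvature terms are omitted, and they may well matter when $\eta$ is of order one. Theorems~\ref{thm:main} and \ref{thm:stab} concern one gauge, one parameterisation and the sharp cutoff, and the value of $g_c$ is not universal. We have not computed the gravitational $\beta$ functions. Published fixed-point values, such as $g_*\approx0.25$ \cite{KnorrEss} and $g_*\approx0.66$ \cite{LPSW}, lie well below $4\pi/3$. They come from other schemes, however, so the comparison is only indicative.

Two extensions are natural. With a smooth cutoff the phase space becomes three-dimensional, and existence at $g>0$ remains to be proved. For photons, a constant field strength also gives a Hessian that is diagonal in momentum, so one can ask in the same way whether their weak-gravity bound is a convexity bound.

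\appendix

\section{Vertices and fluctuation determinant}\label{app:vertices}

Set $k=Z_\phi=1$ and $s=h/2$, and write $\phi=v\cdot x+\varphi$ with $v^2=2X$. By \eqref{param}, the argument of $K$ is $(1+s)^{-1/2}(X+Y_1+Y_2+\dots)$, where
\begin{equation}
Y_1=v\cdot\partial\varphi-\tfrac12\,vHv,\qquad
Y_2=\tfrac12(\partial\varphi)^2-vH\partial\varphi+\tfrac14\,vH^2v .
\end{equation}
The term $vH\partial\varphi$ is a total derivative for transverse $H$. The cosmological term is linear in $s$. The quadratic Lagrangian is therefore
\begin{equation}
L_2=\frac{(\partial_\lambda H_{\mu\nu})^2}{64\pi g}-\frac{3(\partial s)^2}{128\pi g}
+K'\left(Y_2+\tfrac12sY_1-\tfrac18Xs^2\right)
+\tfrac12K''\left(Y_1-\tfrac12Xs\right)^2 .
\end{equation}

Choose an orthonormal basis $e,f_1,f_2$ of the space orthogonal to $p$, with $e$ along the transverse part of $v$. Expand $H/\sqrt{32\pi g}$ in orthonormal polarisations. The two polarisations with $He=0$ decouple and have inverse propagator $z$. The two polarisations $(ef_i+f_ie)/\sqrt2$ also decouple and have inverse propagator $z+\frac34tS$.

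Let $\chi$ be the amplitude of the last polarisation, $(2ee-f_1f_1-f_2f_2)/\sqrt6$. Put $s=\sqrt{64\pi g/3}\,\zeta$ and $\tau=64\pi gX/3$, so that $t=\tau K'$. After absorbing a factor $i$ into the Fourier mode of $\varphi$, we have $Y_1=\sqrt X\,\omega$ with $\omega=\sqrt{2z}\cos\vartheta\,\varphi-S\sqrt\tau\,\chi$. The remaining block is
\begin{equation}
2L_2=zK'\varphi^2+(z+tS)\chi^2-z\zeta^2
+K'\omega^2-K'(1+\rho)\left(\omega-\tfrac12\sqrt\tau\,\zeta\right)^2 .
\end{equation}
Dividing by $z$ replaces $\tau$ by $\tau/z$, so it suffices to take $z=1$.

The first two terms define a quadratic form with determinant $K'(1+tS)$. With respect to it, the linear form $\sqrt{K'}\,\omega$ has squared norm $N=2(1-S)+tS^2/(1+tS)$. In orthonormal coordinates adapted to this linear form, the only non-trivial block is
\begin{equation}
\begin{pmatrix}
1-\rho N&\tfrac12(1+\rho)\sqrt{tN}\\[2pt]
\tfrac12(1+\rho)\sqrt{tN}&-1-\tfrac14(1+\rho)t
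\end{pmatrix},
\end{equation}
with determinant $-[1-\rho N+\frac14t(1+\rho)(1+N)]$. Since $(1+tS)(1+N)=Q$, the three coupled modes have determinant $-K'E$. This identity is polynomial in $K'$ and $XK''$, so it holds for either sign of $K'$. Equation~\eqref{det} follows.

\section{Properties of the threshold function $U$}\label{app:U}

Here we prove Lemma~\ref{lem}. Write $E=Q\Delta$, where
\begin{equation}
n=\frac{\alpha}{Q}=\frac t4+\left(3-S-\frac{S}{1+tS}\right)^{-1},\qquad
\Delta=1+(1+\rho)(n-1)>0 .
\end{equation}
With $Z=(1-n)/\Delta$, direct differentiation gives
\begin{equation}
a=\av Z,\qquad a_\rho=\av{Z^2},\qquad a_t=-\av{\frac{n_t}{\Delta^2}},\qquad
n_t=\frac14-\frac{S^2}{Q^2},\qquad \frac1\Delta=1+(1+\rho)Z .
\label{Z}
\end{equation}
The last identity shows that $Z>-1$ in the strip.

\emph{(a)} The function $n$ increases strictly with $S$, so $a_\rho>0$. Its values at $S=0$ and $S=1$ give
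\begin{equation}
-n_-\le n-1\le n_+,\qquad n_-=\frac{8-3t}{12},\qquad n_+=\frac{t(2t-3)}{4(1+2t)} .
\end{equation}
Hence $a>0$ for $t\le3/2$ and $a<0$ for $t\ge8/3$. Since $Q/S\ge1+2t$, we have $n_t\ge3/16$ for $t\ge3/2$. So $a_t<0$ there.

\emph{(b)} The coefficients of $1$, $t$ and $t^2$ in $E$ are
\begin{equation}
1-2\rho(1-S),\qquad \tfrac14(1+\rho)(3+2S)-\rho S(3-S),\qquad \tfrac14(1+\rho)S(3-S).
\end{equation}
For $0\le\rho\le1/2$ they are all non-negative. The second is strictly positive, since it is at least $\frac34(1+\rho)-2\rho$. So $E>0$ in the strip. The product $(1+\frac34tS)^2E$ is a polynomial of degree at most four in $t$ with non-negative coefficients. For $S>0$ its logarithm is strictly convex in $\ln t$, with slope strictly between $0$ and $4$. Averaging over $S$ proves (b).

\emph{(c)} At the origin, $a=\av{2(1-S)}=1/2$. At $\rho=0$ we have $E=\alpha=1+\alpha_1t+\alpha_2t^2$, with $\alpha_1=(3+2S)/4$ and $\alpha_2=S(3-S)/4$. Thus $U_t(0,0)=\av{\frac32S+\alpha_1}=9/4$. Further,
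\begin{equation}
(\ln\alpha)_{tt}=-\frac{\alpha_1^2-2\alpha_2+2\alpha_1\alpha_2t+2\alpha_2^2t^2}{\alpha^2},\qquad
\alpha_1^2-2\alpha_2=\frac{9-12S+12S^2}{16}>0 ,
\end{equation}
so $U_{tt}(t,0)<0$. At $t=8/3$ one has $3\le\alpha\le71/9$ and $\alpha_2t^2\ge32S/9$. Therefore
\begin{equation}
A(8/3,0)=\av{\frac{4S}{1+2S}+1+\frac{\alpha_2t^2-1}{\alpha}}
\ge\av{\frac{4S}3+1+\frac{32S}{71}-\frac13}=2+\frac{1}{213},
\end{equation}
which gives $U_t(8/3,0)>3/4$. For $t\ge3/2$ we have $A_\rho=-ta_t>0$. Hence $A(t,\rho)\ge A(3/2,0)>9/8$ in that part of the strip.

\emph{(d)} On $\mathcal C$ we have $\av Z=0$, so $\av{1/\Delta}=1$ and $\av{1/\Delta^2}\ge1$. This gives $|a_t|\ge3/16$. There $0<n_-\le7/24$, $n_+>0$ and $1+\rho\le3/2$, which imply $-n_+\le Z\le\frac{16}{9}n_-$. Averaging $(Z+n_+)(\frac{16}9n_--Z)\ge0$ yields
\begin{equation}
a_\rho\le\frac{16}{9}\,n_+n_-=\frac{t(2t-3)(8-3t)}{27(1+2t)}<\frac{t^2}{108} .
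\end{equation}
The last inequality is equivalent to $26t^2-99t+96>0$, which holds because the discriminant is $-183$. For $t\le8/3$, the two terms of $U$ contribute at most $4/3$ and $2$ to $A$. Thus
\begin{equation}
A\,a_\rho<\frac{5t^2}{162}<\frac{9t^2}{256}\le t^2a_t^2 .
\end{equation}

\emph{(e)} We have $E(3/2,1/2,S)=\frac{27}{16}+\frac{77}{32}S-\frac{3}{32}S^2$. Both logarithms in $U(3/2,1/2)$ are concave in $S$ and lie above their chords. Hence
\begin{equation}
U(3/2,1/2)\ge\tfrac32\ln\tfrac{17}{8}+\tfrac14\ln\tfrac{27}{16}+\tfrac34\ln4>2.30 .
\end{equation}
Jensen's inequality gives
\begin{equation}
U(1/2,0)\le2\ln\tfrac{41}{32}+\ln\tfrac{213}{128}<1.01 .
\end{equation}
The difference exceeds $1.29$, which is larger than $\ln3$. \qed

\end{document}
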